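\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Disjoint 4-faces in simple drawings of the complete graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A 4-face of a complete simple topological graph is the bounded open region cut out by a 4-cycle that does not cross itself. Hubard and Suk proved that every such graph on $n$ vertices generates $\Omega(n^{1/3})$ pairwise disjoint 4-faces, and Zeng, building on their key lemma, raised this to $\Omega(n)$. We give a short proof of the linear bound, by one greedy construction and one application of Euler's formula. The only tool is a lemma of Fulek and Ruiz-Vargas, which we also prove, by a brief contraction argument.
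\end{abstract}

\section{Introduction}

In a \emph{topological graph}, the vertices are distinct points of the plane, and each edge is a Jordan arc that joins its two endpoints and avoids all other vertices. The graph is \emph{simple} if any two edges have at most one point in common, this point being a shared endpoint or a proper crossing. A subgraph is \emph{plane} if no two of its edges cross. The bounded component of the complement of a plane $k$-cycle in $G$ is called a \emph{$k$-face generated by $G$}. Other vertices and edges may enter a $k$-face, and since $k$-faces are open, disjoint ones may share boundary edges.

Hubard and Suk \cite{HS} observed that all odd faces of a complete simple topological graph can have a point in common. In contrast, their main theorem states that there are always $\Omega(n^{1/3})$ pairwise disjoint 4-faces, where $n$ is the number of vertices. Zeng \cite{Z} improved this to $\Omega(n)$, with a proof that yields about $n/168$ faces. The purpose of this paper is to give a simpler proof of both results, in the following form.

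\begin{theorem}\label{main}
A complete simple topological graph on $n$ vertices generates at least $\lfloor n/82\rfloor$ pairwise disjoint 4-faces.
\end{theorem}

The motivation in \cite{HS} comes from Heilbronn's problem, which asks how large the smallest triangle spanned by $n$ points in the unit square can be. For the topological variant with quadrilaterals, Theorem \ref{main} gives the bound below. Its order of magnitude was first obtained, and shown to be best possible, in \cite{Z}.

\begin{corollary}
If a complete simple topological graph on $n\geq 82$ vertices is drawn in the unit square, then one of its 4-faces has area at most $1/\lfloor n/82\rfloor$.
\end{corollary}

Let us compare our argument with Zeng's, which is the simplest earlier proof we know of. It rests on three results.

\begin{enumerate}
\item The lemma of Fulek and Ruiz-Vargas \cite{FV,RV}: a vertex outside a connected plane subgraph sends two edges to it that do not cross it.
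\item The theorem of Garc\'ia, Pilz, and Tejel \cite[Theorem 3]{GPT} that maximal plane subgraphs are 2-connected. This is proved by induction on the number of vertices.
\item The key lemma of Hubard and Suk \cite[Lemma 3.4]{HS}: a face of size $k\geq 5$ with at least $6(k-4)$ vertices inside contains a 4-face. This is proved by induction on $k$, with a case analysis in both the base and the step.
\end{enumerate}

\noindent We use neither the second result nor the third, and we give a direct proof of the first. We keep Zeng's starting point, a maximal family of disjoint minimal 4-faces. We also keep an idea from the proof of the key lemma in \cite{HS}: either some vertex splits a face without forming a triangle, or two vertices form triangles over the same edge. The saving comes from applying this idea to the whole drawing at once, with a plane subgraph that is allowed to stay disconnected. A single count of faces then replaces the induction on $k$, and a short observation about one triangle replaces 2-connectivity. A count of faces was also used by Bergold, Orthaber, Scheucher, and Schr\"oder \cite{BOSS} to find one empty 4-cycle through a given vertex.

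In Section \ref{two}, we prove the lemma of Fulek and Ruiz-Vargas. In Section \ref{overlap}, we use it to obtain a 4-face from two overlapping triangles. Section \ref{proof} contains the proof of Theorem~\ref{main}. Only basic facts about plane graphs are assumed.

\section{Finding two uncrossed edges}\label{two}

From now on, $G$ is a complete simple topological graph, regarded as drawn on the sphere $\mathbb R^2\cup\{\infty\}$. We identify a plane subgraph $H$ with the union of its vertices and edges. The \emph{faces of $H$} are the components of its complement. A vertex $v\notin V(H)$ \emph{sees} a vertex $x$ in $H$ if the edge $vx$ crosses no edge of $H$.

The next lemma is due to Fulek and Ruiz-Vargas \cite{FV,RV} for connected $H$, and to Garc\'ia, Pilz, and Tejel \cite[Proposition 2]{GPT} in general.

\begin{lemma}\label{see}
Let $H$ be a plane subgraph of $G$ with at least one edge. Then every vertex $v\notin V(H)$ sees at least two vertices in $H$.
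\end{lemma}

\begin{proof}
Consider $H$ together with the edges $vx$, $x\in V(H)$, as a plane graph, by placing a vertex at each crossing. The \emph{tail} of $x$ is the part of $vx$ from its first point on $H$, coming from $v$, to $x$. The tails are pairwise disjoint paths. Contract each tail to a single vertex, again called $x$. See Figure~\ref{contract}. This turns $H$ into a plane multigraph $H^*$, whose vertices are all joined to $v$ without crossings.

An edge $e$ of $H$ meets each tail at most once, so it becomes a path $P_e$ with no repeated vertex. These paths partition the edges of $H^*$, and in particular $H^*$ has no loops. If $v$ does not see $x$ in $H$, then the two edges next to $vx$ in the cyclic order around $x$ are consecutive edges of $P_e$, where $e$ is the first edge that $vx$ crossed.

Take a component $C$ of $H^*$ that has an edge, and any vertex $z$ of $C$. We show that $v$ sees in $H$ some vertex of $C$ other than $z$. Since $z$ is arbitrary, this proves the lemma.

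Let $F$ be the face of $C$ containing $v$, and let $W$ be its boundary walk. Each vertex $x$ of $C$ is visited by $W$ at the corner containing $vx$, and possibly at other corners. Follow $W$ from $z$ until a vertex is repeated for the first time. The walk ends with a closed piece
\[y,\,x_1,\ldots,x_k,\,y,\]
where $k\geq 1$ and the $x_i$ are distinct from each other, from $y$, and from $z$. The whole of $W$ visits each $x_i$ only once. Indeed, otherwise it visits $y,x_i,y,x_i$ in this cyclic order, and by drawing two chords in the disk $F$ we obtain two closed curves on the sphere that cross exactly once, which is impossible.

Hence our piece passes each $x_i$ at the corner containing $vx_i$. If $v$ saw none of the $x_i$ in $H$, the piece would run along a single path $P_e$ without turning back, and could not return to $y$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
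\draw[dashed] (0,0)--(0,1);
\draw[line width=2pt,gray] (0,1)--(0,2.4);
\draw (-1.4,1)--(1.4,1) node[right] {$e$};
\draw (-1.4,1.7)--(1.4,1.7) node[right] {$e'$};
\draw (0,2.4)--(0.8,2.9);
\fill (0,0) circle (2.2pt) node[left] {$v$};
\fill (0,2.4) circle (2.2pt) node[left] {$x$};
\draw[->] (2.8,1.3)--(4,1.3);
\begin{scope}[xshift=6.4cm]
\draw[dashed] (0,0)--(0,1);
\draw (-1.4,1)--(1.4,1) node[right] {$P_e$};
\draw (-1.4,1.7)--(0,1)--(1.4,1.7) node[right] {$P_{e'}$};
\draw (0,1)--(0.8,2.9);
\fill (0,0) circle (2.2pt) node[left] {$v$};
\fill (0,1) circle (2.2pt) node[below left] {$x$};
\end{scope}
\end{tikzpicture}
\caption{Contracting the tail of $x$.}\label{contract}
\end{figure}

\section{Finding a 4-face from two overlapping triangles}\label{overlap}

A plane $k$-cycle in $G$ bounds two open regions of the sphere, and we call each of them a \emph{$k$-disk}. Thus the $k$-faces are the $k$-disks that avoid $\infty$. A 3-disk is called a \emph{triangle}. Notice that if two triangles are faces of the same plane subgraph and have exactly one edge in common, then gluing them along this edge gives a 4-disk.

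In the following lemma, we block one edge at a vertex in order to force another one. This device appears in \cite{HS} and in \cite{GPT}, and the statement could also be deduced from \cite[Theorem 3]{GPT}.

\begin{lemma}\label{empty}
Let $H$ be a plane subgraph of $G$ without isolated vertices. Let $T$ be a triangle with vertices $b\in V(H)$ and $u,w\notin V(H)$, none of whose edges crosses $H$. If $T$ meets $H$, then $u$ or $w$ sees in $H$ a vertex that lies in $T$.
\end{lemma}

\begin{proof}
The part of $H$ in $T\cup\{b\}$ is a subgraph $K$ with at least one edge. It is enough to find an edge from $u$ or $w$ to $V(K)\setminus\{b\}$ that crosses neither $K$ nor the boundary of $T$, as such an edge stays in $T$.

By Lemma \ref{see}, $u$ sees a vertex $z\neq b$ in $K$. The only edge of $T$ that $uz$ can cross is $wb$, so we may assume that it does. Then $w$ does not see $b$ in the plane graph $K\cup\{uz,ub\}$. By Lemma~\ref{see} again, $w$ sees a vertex $z'\neq u,b$ in this graph. The edge $wz'$ crosses neither $K$ nor $ub$, and it cannot cross $wu$ or $wb$.
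\end{proof}

\begin{lemma}\label{key}
Let $H$ be a plane subgraph of $G$ without isolated vertices, and let $ab$ be an edge of $H$. Let $u,w\notin V(H)$ be distinct vertices, each of which sees exactly $a$ and $b$ in $H$. Suppose that the cycles $abu$ and $abw$ bound triangles $T_u$ and $T_w$ that are disjoint from $H$. If $T_u\cap T_w\neq\emptyset$, then some 4-disk disjoint from $H$ has $u$ or $w$ on its boundary.
\end{lemma}

\begin{proof}
By Lemma \ref{see}, $w$ sees two vertices in $H\cup\{ua,ub\}$, and these must be among $a,b,u$. Add the two corresponding edges to $H\cup\{ua,ub\}$ to obtain a plane graph $H'$. If $w\in T_u$, they split $T_u$ into a triangle and the required 4-disk. So we may assume that $w\notin T_u$ and, by symmetry, that $u\notin T_w$.

Now $T_u$ is a face of $H'$. If the two edges at $w$ were $wa$ and $wb$, then $T_w$ would be another face of $H'$, and hence disjoint from $T_u$. So they are $wu$ and, say, $wb$. Let $T$ be the triangle bounded by $buw$ that does not contain $a$. See Figure \ref{glue}. Neither $a$ nor $b$ lies in $T$, so $T$ is disjoint from $H$ by Lemma \ref{empty}. It also avoids $ua$, and is therefore a face of $H'$. Gluing $T_u$ and $T$ along $ub$ gives the required 4-disk.
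\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (a) at (0,0);
\coordinate (b) at (3.6,0);
\coordinate (u) at (0.3,2);
\coordinate (w) at (3.3,2);
\fill[gray!30] (a)--(b)--(u)--cycle;
\fill[gray!10] (b)--(u)--(w)--cycle;
\draw[very thick] (a)--(b);
\draw (a)--(u)--(w)--(b)--(u);
\draw[dashed] (a)--(w);
\fill (a) circle (2pt) node[left] {$a$};
\fill (b) circle (2pt) node[right] {$b$};
\fill (u) circle (2pt) node[left] {$u$};
\fill (w) circle (2pt) node[right] {$w$};
\node at (0.75,1) {$T_u$};
\node at (2.9,1.05) {$T$};
\end{tikzpicture}
\caption{The 4-disk bounded by $auwb$. The dashed edge is not in $H'$.}\label{glue}
\end{figure}

\section{Pairwise disjoint 4-faces from Euler's formula}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n\geq 4$. Then $G$ has a plane 4-cycle, by Lemma \ref{see} applied to a 3-cycle and a fourth vertex. Call a 4-disk \emph{minimal} if it contains no other 4-disk. Following Zeng \cite{Z}, take a maximal family $\mathcal D$ of pairwise disjoint minimal 4-disks, and set $t=|\mathcal D|\geq 1$. At most one member of $\mathcal D$ contains $\infty$, so it suffices to show that $n<82t$.

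Let $H_0$ be the union of the boundary cycles of the members of $\mathcal D$. It is plane, since two disks whose boundaries cross must overlap. It has minimum degree at least two, so $|V(H_0)|\leq |E(H_0)|\leq 4t$. A 4-disk disjoint from $H_0$ either lies in a member of $\mathcal D$ or is disjoint from all of them. In the first case it equals that member, by minimality. The second case cannot occur, as a minimal 4-disk inside it could be added to $\mathcal D$. Therefore,
\begin{equation}\label{star}
\text{no 4-disk disjoint from $H_0$ has a vertex outside $H_0$ on its boundary.}\tag{$*$}
\end{equation}

We now enlarge $H_0$ greedily. As long as some vertex $u$ outside the current graph sees two vertices $a,b$ in it such that adding $ua$ and $ub$ creates no triangular face at $u$, we add $u$ and these two edges. Let $H$ be the final plane graph, and let $s$ be the number of steps. Then
\[|V(H)|\leq 4t+s,\qquad |E(H)|\leq 4t+2s,\qquad |E(H)|-|V(H)|\geq s.\]

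\begin{claim}\label{few}
We have $s<14t$.
\end{claim}

\begin{proof}
The \emph{size} of a face of $H$ is the total length of its boundary walks. Since $H$ has minimum degree at least two, a face of size less than five is a triangle or a 4-disk. Such a face has no added vertex on its boundary. For a 4-disk this is \eqref{star}, and a triangle would have violated our rule when its last vertex was added. So these faces are bounded by edges of $H_0$, and there are at most $2|E(H_0)|/3<3t$ of them.

By Euler's formula, $H$ has $f\geq |E(H)|-|V(H)|+2>s$ faces, whether or not it is connected. Adding up their sizes, we get
\[8t+4s\;\geq\; 2|E(H)|\;\geq\; 5f-2\cdot 3t\;>\;5s-6t.\qedhere\]
\end{proof}

\begin{claim}\label{rest}
At most $2|E(H)|$ vertices of $G$ lie outside $H$.
\end{claim}

\begin{proof}
Let $u\notin V(H)$. By Lemma \ref{see}, $u$ sees two vertices $a,b$ in $H$. Since the process has stopped, $ab$ is an edge of $H$, and $abu$ bounds a triangle $T_u$ disjoint from $H$. Suppose that $u$ sees a third vertex $c$. Then likewise $bc$ is an edge of $H$, and $bcu$ bounds a triangle disjoint from $H$. Both triangles are faces of $H\cup\{ua,ub,uc\}$, and gluing them along $ub$ contradicts \eqref{star}. Hence $u$ sees exactly $a$ and $b$, and we assign $u$ to the edge $ab$.

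By Lemma \ref{key} and \eqref{star}, vertices assigned to the same edge have pairwise disjoint triangles. Each of these triangles occupies one of the two sides of that edge, so there are at most two of them.
\end{proof}

Claims \ref{few} and \ref{rest} give
\[n\;\leq\; |V(H)|+2|E(H)|\;\leq\; 12t+5s\;<\;82t.\qedhere\]
\end{proof}

We have not tried to optimize the constant. The straight-line drawing on $n\geq 4$ points in convex position has at most $(n-2)/2$ pairwise disjoint 4-faces, since the angles of each one add up to $2\pi$ and those of the convex hull add up to $(n-2)\pi$. We do not know whether this is the worst case.

\begin{problem}
Does every complete simple topological graph on $n\geq 4$ vertices generate $\lfloor (n-2)/2\rfloor$ pairwise disjoint 4-faces?
\end{problem}

\end{document}
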